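\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bga}{\boldsymbol{\gamma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{A note on fractional parts of sparse polynomials at products of two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a real polynomial of degree $k$ with $t$ terms and with
$f(0)=0$, and put $\sigma^{-1}=18(2t-1)(k+2)$. We show that if $f$ has an
irrational coefficient, then for every real $\beta$ there are infinitely many
products $n$ of two primes with $\|f(n)-\beta\|<n^{-\sigma}$. Even for
$f(x)=\alpha x^k$, the exponents previously available for such $n$ had order
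$k^{-2}$. We also show that $\min_{n\le N}\|f(n)\|<N^{-\sigma}$ for all large
$N$. For each fixed $t$ this replaces Wooley's exponent of order
$1/(k\log k)$ by one of order $1/k$, as was recently done for monomials.
\end{abstract}

\section{Introduction}

Let $\|y\|$ denote the distance from $y$ to the nearest integer, and let
\begin{equation}
\label{eqn:f}
f(x)=\alpha_1x^{k_1}+\ldots+\alpha_tx^{k_t},\qquad k=k_1>\ldots>k_t\ge 1,
\end{equation}
be a polynomial with real coefficients. A problem going back to Hardy and
Littlewood~\cite{HL} asks for which exponents $\sigma$ the inequality
$\|f(n)\|<N^{-\sigma}$ has a solution $1\le n\le N$ for every large $N$.

For general $f$ of large degree, Baker~\cite{B2} obtained any exponent below
$1/(2k(k-1))$, and Hu~\cite{Hu} any exponent below $1/(k(k-1))$. For monomials
one does better by using smooth numbers. Wooley~\cite{W1} obtained an exponent
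asymptotic to $1/(k\log k)$, later refined by Br\"udern and Wooley~\cite{BW}.
He also obtained the exponent $1/(9.028k)$ for infinitely many $n$. Very
recently linear bounds have been proved in Waring's problem, see Chow and
Dietmann~\cite{CD} and Davidson~\cite{D}, and with them the logarithm has
disappeared from the monomial case. Davidson~\cite[Section~11]{D} gives an
exponent of order $1/k$, and reports the value $1/(10.7961k)$, $k\ge135$, found
independently by Wooley.

Less is known in two directions. For polynomials with a fixed number $t\ge2$ of
terms, the exponent of Wooley~\cite{W2} has order $1/(k\log k)$. If $n$ must
have few prime factors, smooth numbers are not available. The known exponents
for prime $n$ have order $k^{-2}$, see~\cite{B3,Hu}, and we know of no exponent
of larger order for products of two primes, even when $t=1$. In this note we
reach the order $1/k$ in both problems.

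We write $e(y)=e^{2\pi iy}$, and from now on
$$
\sigma=\frac{1}{18(2t-1)(k+2)}.
$$

\begin{theorem}
\label{thm:primes}
Let $f$ be as in~\eqref{eqn:f}, with at least one $\alpha_i$ irrational, and
let $\beta$ be real. Then there are infinitely many products $n$ of two
distinct primes such that
$$
\|f(n)-\beta\|<n^{-\sigma}.
$$
\end{theorem}

\begin{theorem}
\label{thm:uniform}
Let $f$ be as in~\eqref{eqn:f}. If $N$ is sufficiently large in terms of $k$,
then
$$
\min_{1\le n\le N}\|f(n)\|<N^{-\sigma}.
$$
\end{theorem}

The exponent $\sigma$ has larger order than $k^{-2}$ whenever $t=o(k)$. For
$t=1$, Theorem~\ref{thm:uniform} is weaker than the recent results quoted
above. For $f(x)=\alpha_1x^k+\alpha_2x$, an exponent of order $1/k$ follows
from those results by the argument of~\cite[Theorem~2(b)]{B2}. The new content
of Theorem~\ref{thm:uniform} lies in the other cases with $t\ge2$.

\bigskip

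As for limitations, the Borel--Cantelli lemma shows that
Theorem~\ref{thm:primes} fails for almost all $\beta$ if $\sigma$ is replaced
by a number greater than $1$. One expects every exponent below $1$ to be
admissible, and our results remain far from this.

\bigskip

As in Vinogradov's method~\cite{V,W1}, we look for solutions of the form
$n=ab$. If there are none, then each of the points
$(\alpha_1a^{k_1},\ldots,\alpha_ta^{k_t})$ lies, modulo $1$, in the set $\cE$
of coefficient vectors of polynomials that stay away from $\beta$ at all
permitted $b$. These points are well spaced, so it is enough to cover $\cE$ by
a small number of very small boxes. Such information is usually drawn from a
mean value theorem, and for prime $b$ this calls for a moment of order $k^2$.

We use instead the fact that a point of $\cE$ gives large exponential sums of
every intermediate length. The Hal\'asz--Montgomery method shows that, when the
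length is increased slightly, the part of $\cE$ in one box occupies only a few
smaller boxes. The permitted increase grows with the length, and $O(k)$ steps
are enough. This procedure resembles the classical method of diminishing
ranges. Feeding estimates of Vinogradov's type into Hal\'asz's inequality is an
idea of Hal\'asz and Tur\'an~\cite{HT}. The first removal of a logarithm from
problems of this kind belongs to the recent works on Waring's problem cited
above, though we use none of their results.

\section{Exponential sums and large value estimates}

We need three standard facts. The first is~\cite[Theorem~2.2]{B1}. If $H$ is a
positive integer and $y_1,\ldots,y_B$ are real numbers with $\|y_n\|\ge1/H$,
then
\begin{equation}
\label{eqn:gap}
\sum_{h=1}^{H}\Bigl|\sum_{n=1}^{B}e(hy_n)\Bigr|\ge\frac B6.
\end{equation}

The second is Bombieri's form of the Hal\'asz--Montgomery inequality,
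see~\cite{Bo} or~\cite[Chapter~1]{M}. For vectors $z,w_1,\ldots,w_R$ in an
inner product space,
\begin{equation}
\label{eqn:HM}
\sum_{u=1}^R|\langle z,w_u\rangle|^2\le
\langle z,z\rangle\,\max_{u}\sum_{v=1}^R|\langle w_u,w_v\rangle|.
\end{equation}

The third consists of the derivative tests. Let $I$ be an interval of length
$\asymp L$, and let $g$ be a real polynomial of degree at most $k$ with
$|g^{(r)}(x)|\asymp YL^{-r}$ on $I$. If $r=1$ and $Y=o(L)$, then
\begin{equation}
\label{eqn:KL}
\sum_{x\in I}e(g(x))\ll L/Y.
\end{equation}
This is the Kusmin--Landau inequality~\cite[Theorem~2.1]{GK}, applied on the
$O(1)$ subintervals where $g'$ is monotonic. If $2\le r\le k$, then for any
fixed $\varepsilon>0$
\begin{equation}
\label{eqn:HB}
\sum_{x\in I}e(g(x))\ll L^{1+\varepsilon}
\Bigl((YL^{-r})^{\frac1{r(r-1)}}+L^{-\frac1{r(r-1)}}
+Y^{-\frac2{r^2(r-1)}}\Bigr).
\end{equation}
For $r=2$ this follows from van der Corput's
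estimate~\cite[Theorem~2.2]{GK}. For $r\ge3$ it is the theorem of
Heath-Brown~\cite[Theorem~1]{HB}, which rests on the main conjecture in
Vinogradov's mean value theorem~\cite{BDG}.

\bigskip

We now fix the notation for the rest of the paper. Put
$$
\ell=2t-1,\qquad \rho=t(4.45k+5),\qquad \Lambda=\rho+3.
$$
Since $2\rho+4<9t(k+2)$, we can fix $\kappa$ with
\begin{equation}
\label{eqn:kappa}
\sigma(2\rho+4)<\kappa<\frac{t}{2\ell}.
\end{equation}
In particular $\kappa<1/2$. Let $W$ be a large parameter and let
$H=[W^{\kappa}]$.

Call a set of positive integers \emph{dense} if it has $x^{1+o(1)}$ elements in
$(x,2x]$ as $x\to\infty$. Fix a dense set $\cB$ and a real number $\beta$. For
$\bxi\in\mathbb R^t$ write
$$
F(\bxi;x)=\xi_1x^{k_1}+\ldots+\xi_tx^{k_t}.
$$
Let $\cE$ be the set of $\bxi\in[0,1)^t$ such that
$$
\|F(\bxi;b)-\beta\|\ge1/H\qquad\text{for all }\, b\in\cB\cap[W,W^{\Lambda}].
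$$
By a \emph{$\lambda$-box} we mean a product of $t$ closed intervals of lengths
$$
W^{1-\lambda k_1},\ \ldots,\ W^{1-\lambda k_t}.
$$
Implied constants may depend on $k,\kappa,\varepsilon$ and $\cB$. They do not
depend on $\beta$ or on the coefficients of any polynomial.

\begin{prop}
\label{prop:cover}
The set $\cE$ can be covered by $O(W^{\rho})$ $\Lambda$-boxes.
\end{prop}

The proof takes up the rest of this section. A polynomial with several terms
can have stationary points, so we work on $\ell$ intervals at once. For
$1\le j\le\ell$ let $K_j=[4^{-j},2\cdot4^{-j}]$. These intervals are disjoint.

\begin{lemma}
\label{lem:few}
There is a constant $c=c(k)>0$ with the following property. Let $r\ge1$, and
let $G(y)=\sum_ib_iy^{k_i}$, where $\max_i|b_i|=1$ and this maximum is attained
at some $i$ with $k_i\ge r$. Then for at least $t$ values of $j$ we have
$|G^{(r)}(y)|\ge c$ throughout $K_j$.
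\end{lemma}

\begin{proof}
The polynomial $G^{(r)}$ is nonzero and has at most $t$ terms. By Descartes'
rule of signs it has at most $t-1$ positive zeros. Hence the $t$-th largest of
the $2t-1$ numbers $\min_{K_j}|G^{(r)}|$ is positive. It is a continuous
function of $(b_1,\ldots,b_t)$, which ranges over a compact set, so it is
bounded away from zero. For given $k$ there are only finitely many choices of
$r$ and of the $k_i$.
\end{proof}

For $\lambda\ge5/2$ let $J=J(\lambda)\ge2$ be the largest integer with
$J(J-1)\le\lambda$, and put
$$
\phi_r(\lambda)=r(\lambda-r+1),\qquad \psi(\lambda)=\phi_{J}(\lambda)-3/2.
$$
The function $\psi$ is positive. It is also increasing, because at the point
$\lambda=r(r-1)$ we have $\phi_r-\phi_{r-1}=(r-1)(r-2)\ge0$. We call a pair
$(\lambda,\mu)$ \emph{admissible} if
\begin{equation}
\label{eqn:adm}
\max(5/2,\lambda/2)\le\mu<\lambda\le\Lambda,\qquad
k(\lambda-\mu)\le\psi(\lambda).
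\end{equation}
Given such a pair, we write $L=W^{\lambda}$ and
$I_j=(4^{-j}L,\,2\cdot4^{-j}L]$. For large $W$ all the intervals $I_j$ lie in
$[W,W^{\Lambda}]$.

\begin{lemma}
\label{lem:gram}
Let $(\lambda,\mu)$ be admissible. Suppose that $\bga\in\mathbb R^t$ satisfies
$$
|\gamma_i|\le W^{1-\mu k_i}\quad(1\le i\le t),\qquad
T:=\max_i|\gamma_i|L^{k_i}\ge W.
$$
Then there are at least $t$ values of $j$ such that
$$
\sum_{x\in I_j}e(hF(\bga;x))\ll L^{1+\varepsilon}W^{-1}
\qquad\text{for all }\,1\le h\le H.
$$
\end{lemma}

\begin{proof}
Write $T=W^{\tau}$. By~\eqref{eqn:adm},
$$
1\le\tau\le1+k(\lambda-\mu)\le\phi_J(\lambda)-1/2.
$$
Let $r$ be the least positive integer with $\tau\le\phi_r(\lambda)-1/2$. Then
$r\le J$, so $\lambda\ge r(r-1)$. Since $\kappa<1/2$, the number $Y=hT$
satisfies
\begin{equation}
\label{eqn:Y}
Y\ge W^{\tau},\qquad Y=o\bigl(W^{\phi_r(\lambda)}\bigr)
=o\bigl(L^rW^{-r(r-1)}\bigr).
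\end{equation}

Suppose for the moment that $r\ge2$. By the minimality of $r$,
\begin{equation}
\label{eqn:tau}
\tau>(r-1)(\lambda-r+2)-1/2.
\end{equation}
We draw two conclusions from this. The first is
\begin{equation}
\label{eqn:tau2}
\tau\ge r^2(r-1)/2.
\end{equation}
For $r=2$ this holds because $\lambda\ge5/2$. For $r\ge3$ it holds because
$$
\lambda-r+2\ge r^2-2r+2\ge(r^2+1)/2.
$$
For the second, note that $\mu\ge\max(5/2,r(r-1)/2)\ge r$.
So~\eqref{eqn:tau} gives
$$
\tau-(r-1)(\lambda-\mu)>(r-1)(\mu-r+2)-1/2>1.
$$
Thus every $i$ with $k_i\le r-1$ has
$|\gamma_i|L^{k_i}\le W^{1+k_i(\lambda-\mu)}<T$, and the maximum defining $T$
is attained at an index with $k_i\ge r$. The last assertion is trivially true
for $r=1$ as well.

We may therefore apply Lemma~\ref{lem:few} to $G(y)=T^{-1}F(\bga;Ly)$. It gives
$t$ values of $j$, independent of $h$, for which $g(x)=hF(\bga;x)=YG(x/L)$
satisfies $|g^{(r)}(x)|\asymp YL^{-r}$ on $I_j$. If $r=1$, the required bound
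follows from~\eqref{eqn:KL} and~\eqref{eqn:Y}. If $r\ge2$, we
use~\eqref{eqn:HB}. The three terms in the brackets there are $O(W^{-1})$
by~\eqref{eqn:Y}, by $\lambda\ge r(r-1)$ and by~\eqref{eqn:tau2},
respectively.
\end{proof}

The next lemma is our large value estimate.

\begin{lemma}
\label{lem:step}
Let $(\lambda,\mu)$ be admissible. Then the part of $\cE$ lying in any
$\mu$-box can be covered by $O(W^t)$ $\lambda$-boxes.
\end{lemma}

\begin{proof}
In this part of $\cE$ choose a maximal system of points
$\bxi_1,\ldots,\bxi_R$ such that, for $u\ne v$, the difference
$\bga=\bxi_u-\bxi_v$ has $\max_i|\gamma_i|L^{k_i}\ge W$. By maximality,
$2^tR$ $\lambda$-boxes suffice for the covering. We shall show that $R\le W^t$.

Let $B_j=|\cB\cap I_j|$, so that $B_j\ge L^{1-\varepsilon}$, and let
$$
S_j(\bxi)=\sum_{b\in\cB\cap I_j}e(F(\bxi;b)).
$$
Since $\bxi_u\in\cE$, inequality~\eqref{eqn:gap} and Cauchy's inequality give
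$$
\sum_{h=1}^H|S_j(h\bxi_u)|^2\ge\frac{B_j^2}{36H}.
$$
Multiply these inequalities over $j$ and then sum over $u$. It follows that
there are $h_1,\ldots,h_\ell\in[1,H]$ with
\begin{equation}
\label{eqn:lower}
\sum_{u=1}^R\prod_{j=1}^{\ell}|S_j(h_j\bxi_u)|^2\ge
\frac{R\,(B_1\cdots B_\ell)^2}{(36H^2)^{\ell}}.
\end{equation}

We apply~\eqref{eqn:HM} to functions on the integer points of
$I_1\times\ldots\times I_\ell$. Let $z$ be the characteristic function of the
points with all coordinates in $\cB$, and let
$$
w_u(x_1,\ldots,x_\ell)=\prod_{j=1}^{\ell}e(h_jF(\bxi_u;x_j)).
$$
Then the left side of~\eqref{eqn:HM} equals the left side
of~\eqref{eqn:lower}. Also $\langle z,z\rangle=B_1\cdots B_\ell$ and
$\langle w_u,w_u\rangle\le L^{\ell}$. For $u\ne v$ the vector $\bxi_u-\bxi_v$
satisfies the hypotheses of Lemma~\ref{lem:gram}. Using that lemma for $t$
values of $j$ and the trivial bound for the others, we get
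$$
|\langle w_u,w_v\rangle|=\prod_{j=1}^{\ell}
\Bigl|\sum_{x\in I_j}e(h_jF(\bxi_u-\bxi_v;x))\Bigr|
\ll L^{\ell+t\varepsilon}W^{-t}.
$$
Comparison with~\eqref{eqn:lower} yields
$$
R\ll H^{2\ell}L^{3t\varepsilon}\bigl(1+RW^{-t}\bigr).
$$
Now $2\ell\kappa<t$ by~\eqref{eqn:kappa}, and $L\le W^{\Lambda}$. So, with
$\varepsilon$ small and $W$ large, we have $R\le\frac12W^t(1+RW^{-t})$, that
is, $R\le W^t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Put $\lambda_0=\Lambda$ and, as long as $\lambda_n>5/2$, put
\begin{equation}
\label{eqn:seq}
\lambda_{n+1}=\max\Bigl(\lambda_n-\frac{\psi(\lambda_n)}{k},\
\frac{\lambda_n}{2},\ \frac52\Bigr).
\end{equation}
Each pair $(\lambda_n,\lambda_{n+1})$ is admissible. We count the steps
according to the term at which the maximum in~\eqref{eqn:seq} is attained.

If it is attained at the first term, then, as $\psi$ is increasing,
$$
\int_{\lambda_{n+1}}^{\lambda_n}\frac{d\lambda}{\psi(\lambda)}\ge\frac1k.
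$$
We have $J(\lambda)=r$ on the interval $[r(r-1),r(r+1))$, which has length
$2r$. On this interval $\psi\ge r(r-1)^2-3/2\ge r^2(r-2)$. Integrating exactly
for $r=2,3,4$, and using this lower bound for $r\ge5$, we find
\begin{align*}
\int_{5/2}^{\infty}\frac{d\lambda}{\psi(\lambda)}
&\le\frac12\log\frac{17}{3}+\frac13\log\frac{19}{7}+\frac14\log\frac{133}{69}
+\sum_{r\ge5}\frac{2}{r(r-2)}\\
&<0.868+0.333+0.165+0.584=1.95.
\end{align*}
So there are at most $1.95k$ steps of this kind.

If the maximum is attained at the second term, then $\lambda_n\ge5$ and
$$
k\lambda_n/2\le\psi(\lambda_n)<J(\lambda_n)\lambda_n.
$$
Thus $J(\lambda_n)\ge(k+1)/2$, and so $\lambda_n\ge(k^2-1)/4$. Since $t\le k$,
$$
\Lambda\le4.45k^2+5k+3<32\max\Bigl(5,\frac{k^2-1}{4}\Bigr).
$$
Each such step halves $\lambda_n$, so there are at most five of them.

The third term can occur only at the last step. Hence the sequence reaches
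$5/2$ in at most $1.95k+6$ steps.

The cube $[0,1)^t$ is covered by $O(W^{t(2.5k-1)})$ $5/2$-boxes. We now run
through the sequence~\eqref{eqn:seq} backwards, applying Lemma~\ref{lem:step}
at each step. The number of $\Lambda$-boxes that results is
$$
\ll W^{t(2.5k-1)}\,W^{t(1.95k+6)}=W^{\rho}.\qedhere
$$
\end{proof}

\section{Proof of Theorem~\ref{thm:primes}}

We prove more generally that, for any dense sets $\cA$ and $\cB$, the
inequality of the theorem has infinitely many solutions $n=ab$ with $a\in\cA$,
$b\in\cB$. The theorem is the case where $\cA$ and $\cB$ consist of the primes
congruent to $1$ and to $3$ modulo $4$, respectively.

Put
\begin{equation}
\label{eqn:MN}
M=W^{\rho+1},\qquad N=MW^{\Lambda}=W^{2\rho+4}.
\end{equation}
By~\eqref{eqn:kappa} we have $1/H<N^{-\sigma}$ for large $W$. The $i$-th side
of a $\Lambda$-box has length
\begin{equation}
\label{eqn:side}
W^{1-\Lambda k_i}=W^{1-2k_i}M^{-k_i}\le W^{-1}M^{-k_i}.
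\end{equation}
For a positive integer $a$, let $\bxi(a)\in[0,1)^t$ be the vector of fractional
parts of $\alpha_1a^{k_1},\ldots,\alpha_ta^{k_t}$. For every integer $b$,
\begin{equation}
\label{eqn:dilate}
F(\bxi(a);b)\equiv f(ab)\pmod 1.
\end{equation}

Let $\alpha_i$ be irrational, and let $q$ be a large denominator of a
convergent of its continued fraction. Then $\|d\alpha_i\|>1/(2q)$ for all
integers $0<d<q$. Choose $W$ so that $M^{k_i}=q$. For distinct positive
integers $a,a'\le M$ we have $0<|a^{k_i}-a'^{k_i}|<q$, and hence
$$
\|\alpha_ia^{k_i}-\alpha_ia'^{k_i}\|>\tfrac12M^{-k_i}.
$$
By~\eqref{eqn:side}, the points $\bxi(a)$ and $\bxi(a')$ cannot lie in the same
$\Lambda$-box. So, by Proposition~\ref{prop:cover}, only $O(W^{\rho})$ integers
$a\le M$ have $\bxi(a)\in\cE$.

The set $\cA$ has $W^{\rho+1+o(1)}$ elements in $(M/2,M]$. Therefore one of
them has $\bxi(a)\notin\cE$. By~\eqref{eqn:dilate}, there is $b\in\cB$ with
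$b\le W^{\Lambda}$ such that $n=ab$ satisfies
$$
M/2<n\le N,\qquad \|f(n)-\beta\|<1/H<n^{-\sigma}.
$$
As $q$ can be taken arbitrarily large, this gives infinitely many solutions.

\section{Proof of Theorem~\ref{thm:uniform}}

Given $N$, define $W$ and $M$ by~\eqref{eqn:MN}. Take $\beta=0$, and let $\cB$
be the set of all positive integers. Assume that $\|f(n)\|\ge1/H$ for all
$1\le n\le N$. By~\eqref{eqn:dilate}, $\bxi(a)\in\cE$ for every $a\le M$.

By Dirichlet's theorem there are coprime integers $c_i,q_i$ with
$$
1\le q_i\le2M^{k_i},\qquad
\Bigl|\alpha_i-\frac{c_i}{q_i}\Bigr|\le\frac{1}{2q_iM^{k_i}}
\qquad(1\le i\le t).
$$
Let $q$ be the least common multiple of $q_1,\ldots,q_t$, so that
$q\le W^{O(1)}$. If $a,a'\le M$ and $a^{k_i}\not\equiv a'^{k_i}\pmod{q_i}$,
then
$$
\|\alpha_ia^{k_i}-\alpha_ia'^{k_i}\|\ge\frac1{q_i}-\frac1{2q_i}
\ge\frac{1}{4M^{k_i}}.
$$
In view of~\eqref{eqn:side}, if $\bxi(a)$ and $\bxi(a')$ lie in the same
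$\Lambda$-box, then $a^{k_i}\equiv a'^{k_i}\pmod{q_i}$ for all $i$.
Consequently
$$
a^{k!}\equiv a'^{k!}\pmod q.
$$
The congruence $y^{k!}\equiv1\pmod q$ has $O(W^{\varepsilon})$ solutions modulo
$q$. So each $\Lambda$-box contains $\bxi(a)$ for $O(W^{\varepsilon}(M/q+1))$
integers $a\le M$ coprime to $q$. Counting primes alone, we see that there are
$\gg M/\log M$ such integers in all. Proposition~\ref{prop:cover} now gives
$$
\frac{M}{\log M}\ll W^{\rho+\varepsilon}\Bigl(\frac Mq+1\Bigr).
$$
Since $M=W^{\rho+1}$, it follows that $q\le MW^{-3/4}$. Each $q_i$ divides $q$,
and so
$$
\|f(q)\|\le\sum_{i=1}^tq^{k_i}\Bigl|\alpha_i-\frac{c_i}{q_i}\Bigr|
\le\sum_{i=1}^t\Bigl(\frac qM\Bigr)^{k_i}\le tW^{-3/4}<\frac1H.
$$
This contradicts our assumption. Hence some $n\le N$ has
$\|f(n)\|<1/H<N^{-\sigma}$.

\section{Remark}

Since Section~3 treats arbitrary dense sets, Theorem~\ref{thm:primes} holds
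with the same exponent for products of exactly $s$ primes, for any fixed
$s\ge2$. Taking shifted primes $p-1$ in the two classes modulo $4$, we see that
it also holds with $n$ restricted to the values of Euler's function.

On the other hand, the proof needs $b$ to range over many different sizes, and
it gives no estimate for an individual bilinear sum. It therefore does not
yield an exponent of order $1/k$ for prime $n$, and we leave that problem open.

\end{document}
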